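\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ho}{H^1_{\rm o}}
\newcommand{\BMOo}{BMO_{\rm o}}

\newtheorem{ThA}{Theorem}
\renewcommand{\theThA}{\Alph{ThA}}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]

\title[A short proof for UMD-valued Bessel square functions]
      {A short proof of the Hardy and BMO estimates for UMD-valued Bessel square functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Betancor, Castro and Rodr\'iguez-Mesa proved that, for a UMD space $\B$, the fractional square
functions of the Bessel Poisson semigroup of order $\lambda\ge1$ give equivalent norms on the odd
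$\B$-valued Hardy and BMO spaces. We give a short proof, valid for every $\lambda>0$. All four
inequalities follow from one BMO estimate, applied to the square function operator and to its
adjoint. The cancellation needed in this estimate comes from dilation invariance.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\{P_t\}_{t>0}$ be the classical Poisson semigroup on $\R^n$. Littlewood-Paley theory recovers the
size of a scalar function $f$ from the norm of $t\mapsto t^k\partial_t^kP_tf(x)$ in the Hilbert space
$$H=L^2((0,\infty),dt/t).$$
When $f$ takes values in a UMD Banach space, this norm has to be replaced by a Gaussian one. This was
done by Hyt\"onen \cite{Hy} and by Kaiser and Weis \cite{KaWe}, whose results also cover $H^1$ and $BMO$.
Our subject is the Bessel counterpart of these endpoint results.

All Banach spaces are complex and all duality pairings are bilinear. Let $(h_k)$ be an orthonormal basis
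of $H$ and $(\gamma_k)$ a sequence of independent standard Gaussian variables on a probability space $\Omega$.
A bounded operator $u$ from $H$ to a Banach space $\B$ belongs to $\gamma(H,\B)$ if
$\sum_k\gamma_ku(h_k)$ converges in $L^2(\Omega,\B)$, and $\|u\|_{\gamma(H,\B)}$ is the norm of this sum.
A locally integrable function $v:(0,\infty)\to\B$ is identified with $u$ if
$u(h)=\int_0^\infty v(t)h(t)\,dt/t$ for all $h\in C_c(0,\infty)$. Thus $\gamma(H,\C)=H$. Writing
$h\otimes b$ for the function $t\mapsto h(t)b$, we have
\begin{equation}\label{contr}
 \|h\otimes b\|_{\gamma(H,\B)}=\|h\|_H\|b\|_\B,\qquad \|u(h)\|_\B\le\|h\|_H\|u\|_{\gamma(H,\B)}.
\end{equation}
The space $\B$ is UMD if the Hilbert transform is bounded on $L^2(\R,\B)$. In that case $\B$ is reflexive,
$\B^*$ is UMD, and the dual of $\gamma(H,\B)$ is isomorphic to $\gamma(H,\B^*)$ under the pairing
determined by $\langle u,h\otimes b^*\rangle=\langle u(h),b^*\rangle$ (see \cite[Section 10]{Nee} or
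\cite[Chapter 9]{HNVW}). In particular $\gamma(H,\B)$ is reflexive.

For $\lambda>0$, the Bessel operator $\Delta_\lambda=-x^{-\lambda}\frac{d}{dx}x^{2\lambda}\frac{d}{dx}x^{-\lambda}$
is diagonalized by the Hankel transform $h_\lambda$. This is the unitary involution of $L^2(0,\infty)$
with the real kernel $\sqrt{x\xi}\,J_{\lambda-1/2}(x\xi)$. The Poisson semigroup
$P_t^\lambda f=h_\lambda(e^{-t\xi}h_\lambda f)$ has the kernel (see \cite[\S16]{MS})
\begin{equation}\label{Poisson}
 P_t^\lambda(x,y)=\frac{2\lambda\,t\,(xy)^\lambda}{\pi}\int_0^\pi
 \frac{(\sin\theta)^{2\lambda-1}}{(t^2+q)^{\lambda+1}}\,d\theta,\qquad q=x^2+y^2-2xy\cos\theta .
\end{equation}
Given $\beta>0$, take $m\in\N$ with $m-1\le\beta<m$. The fractional derivative of Segovia and Wheeden
\cite{SW} is
\begin{equation}\label{frac}
 \partial_t^\beta F(t)=\frac{e^{-i\pi(m-\beta)}}{\Gamma(m-\beta)}\int_0^\infty F^{(m)}(t+s)\,s^{m-\beta-1}\,ds ,
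\end{equation}
and the square function operator acts on $\B$-valued functions by
$$G_\B^{\lambda,\beta}f(t,x)=t^\beta\partial_t^\beta P_t^\lambda f(x),\qquad t,x\in(0,\infty).$$
We abbreviate $E((0,\infty),X)$ to $E(X)$ for every function space $E$ and Banach space $X$.
The following estimate is a special case of \cite[Theorem 1.2]{BCR3}.

\begin{ThA}\label{Th:A}
If $\lambda,\beta>0$ and $\B$ is UMD, then $G_\B^{\lambda,\beta}$ is bounded from $L^2(\B)$ to $L^2(\gamma(H,\B))$.
\end{ThA}

The endpoint spaces are defined through the odd extension $f_{\rm o}$ of a function $f:(0,\infty)\to X$.
The space $\Ho(X)$, introduced for scalars by Fridli \cite{Fri}, is given by the norm
$\|f_{\rm o}\|_{H^1(\R,X)}$. For $H^1(\R,X)$ we use the classical definition by atoms, that is, by functions
$a$ of mean zero, supported in an interval $I$, with $\|a\|_{L^2(\R,X)}\le|I|^{-1/2}$.
The space $\BMOo(X)$ (see \cite{BCFR}) is given by the norm
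$$\|f\|_{\BMOo(X)}=\max\Big\{\sup_{r>0}\frac1r\int_0^r\|f(x)\|\,dx,\
 \sup_{I\subset(0,\infty)}\frac1{|I|}\int_I\|f(x)-f_I\|\,dx\Big\},$$
where $f_I$ is the mean of $f$ over the bounded interval $I$. This norm is equivalent to
$\|f_{\rm o}\|_{BMO(\R,X)}$.

We use two classical facts about these spaces. First, if $X$ is reflexive, then the dual of $H^1(\R,X)$ is
isomorphic to $BMO(\R,X^*)$, and the pairing with an atom is the integral \cite{Bl}. Second, let
$I=(c-r,c+r)\subset\R$, $2I=(c-2r,c+2r)$ and $\eps>0$. The John-Nirenberg inequality and the usual sum over
dyadic annuli give, for every $X$,
\begin{equation}\label{JN}
 \Big(\frac1r\int_{2I}\|f_{\rm o}-(f_{\rm o})_I\|^2dy\Big)^{1/2}
 +\int_{\R\setminus2I}\frac{r^\eps\,\|f_{\rm o}-(f_{\rm o})_I\|}{|y-c|^{1+\eps}}\,dy\le C_\eps\|f\|_{\BMOo(X)}.
\end{equation}
Note that $(f_{\rm o})_I=0$ when $c=0$.

Our purpose is to prove the following theorem.

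\begin{Th}\label{Th:1}
Let $\lambda,\beta>0$, let $\B$ be a UMD space, and let $E$ be $\Ho$ or $\BMOo$. There is $C>0$ such that
$$\frac1C\|f\|_{E(\B)}\le\|G_\B^{\lambda,\beta}f\|_{E(\gamma(H,\B))}\le C\|f\|_{E(\B)},\qquad f\in E(\B).$$
\end{Th}

For $\lambda\ge1$ this is the main theorem of Betancor, Castro and Rodr\'iguez-Mesa \cite[Theorem 1.1]{BCR}.
(Their Theorems 1.2 and 1.3, on a second square function and on characterizations of UMD spaces, are not
treated here.) Their proof, the only one we know, also starts from \cite[Theorem 1.2]{BCR3}. For the upper
bound in $\Ho$ it uses a maximal characterization of that space, and applies Calder\'on-Zygmund theory both
to $G_\B^{\lambda,\beta}$ and to its composition with the Poisson maximal operator. For the upper bound
in $\BMOo$ it compares the Bessel kernel with the classical one. The lower bounds use a polarization formula
for BMO functions which rests on Carleson measure estimates.

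None of these steps is needed below. The operator and its adjoint have the same $H$-valued kernel, so a
single BMO estimate serves for both. That estimate asks for some regularity of the image of the constant
function $1$. By dilation invariance this image has the form $\Phi(t/x)$, so its regularity in $x$ is
regularity in $t$, and a derivative in $t$ merely raises $\beta$ by one. Finally, the operator is bounded on a
weighted $L^2$ space containing $\BMOo$, and this carries Plancherel's formula over to $\BMOo$ by density.

Several ingredients are borrowed. The BMO estimate follows the $T1$ criterion of Betancor, Crescimbeni,
Fari\~na, Stinga and Torrea for the Hermite operator \cite[Theorem 1.1]{BCFST}; see also \cite{MSTZ}. The
weighted bound is Stein's argument for power weights \cite{St}. Deducing lower bounds from polarization and
duality is classical, and is also done in \cite{BCR}.

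Theorem~\ref{Th:1} is proved in Section~\ref{sec:Proof1}. So as not to depend on any earlier estimate for Bessel square
functions, we recall in Section~\ref{sec:ProofA} how Theorem~\ref{Th:A} follows from general semigroup theory.
Constants $C$ may depend on $\lambda$, $\beta$ and the Banach spaces involved, and may change from line to line.

\section{Proof of Theorem~\ref{Th:1}}\label{sec:Proof1}

We fix $\lambda,\beta>0$ and a UMD space $\B$, write $G_\B=G_\B^{\lambda,\beta}$, and put
$$\omega(x,y)=\min\Big\{\frac xy,\frac yx\Big\}^\lambda,\qquad \rho(x)=(1+x)^{1+\lambda},\qquad\delta=\min\{\lambda,1\}.$$

\subsection{}\label{subsec:2.1}
We begin with the kernel $K(t;x,y)=t^\beta\partial_t^\beta P_t^\lambda(x,y)$. It is symmetric in $x$ and $y$
and, like \eqref{Poisson}, homogeneous of degree $-1$ in $(t,x,y)$. We write $K(x,y)$ for the function
$t\mapsto K(t;x,y)$.

\begin{Lem}\label{Lem:kernel}
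We have
\begin{equation}\label{size}
 |K(t;x,y)|\le C\frac{\omega(x,y)}{t+|x-y|},\qquad \|K(x,y)\|_H\le C\frac{\omega(x,y)}{|x-y|}.
\end{equation}
Moreover, if $|x-c|\le r\le c/2$ and $|y-c|\ge2r$, then
\begin{equation}\label{smooth}
 \|K(x,y)-K(c,y)\|_H\le C\frac{r^\delta}{|y-c|^{1+\delta}}.
\end{equation}
\end{Lem}

\begin{proof}
Let $a^2=t^2+(x-y)^2$. In \eqref{Poisson} we have $t^2+q\ge a^2+xy\sin^2\theta$. After this replacement the
integrand is symmetric about $\pi/2$, and $\sin\theta$ is comparable to $\theta$ on $(0,\pi/2)$. The
substitution $v=\sqrt{xy}\,\theta/a$ then gives
\begin{equation}\label{P}
 P_t^\lambda(x,y)\le C\frac t{a^2}\int_0^{\pi\sqrt{xy}/(2a)}\frac{v^{2\lambda-1}\,dv}{(1+v^2)^{\lambda+1}}
 \le C\frac t{a^2}\min\Big\{1,\frac{xy}{a^2}\Big\}^\lambda\le C\frac{t\,\omega(x,y)}{t^2+(x-y)^2}.
\end{equation}
Hence $P_t^\lambda(x,y)$ itself satisfies both bounds in \eqref{size}.

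Formula \eqref{Poisson} remains holomorphic when $t$ is replaced by $z$ with $\operatorname{Re}z>0$. On the disc
$|z-t|\le t/2$ we have $|z^2+q|\ge(t^2+q)/8$. Also $|\partial_xq|\le2\sqrt q\le2q/|x-y|$. On this disc,
therefore, $|P^\lambda_z|\le CP^\lambda_t$ and $|\partial_xP^\lambda_z|\le C(x^{-1}+|x-y|^{-1})P^\lambda_t$.
By Cauchy's estimates, for every $k\ge0$,
\begin{equation}\label{Cauchy}
 |t^k\partial_t^kP_t^\lambda(x,y)|\le C_kP_t^\lambda(x,y),\qquad
 |t^k\partial_t^k\partial_xP_t^\lambda(x,y)|\le C_k\Big(\frac1x+\frac1{|x-y|}\Big)P_t^\lambda(x,y).
\end{equation}
Setting $t+s=vt$ in \eqref{frac}, we see that a fractional derivative is an average of dilates of an ordinary one:
\begin{equation}\label{average}
 t^\beta\partial_t^\beta F(t)=\frac{e^{-i\pi(m-\beta)}}{\Gamma(m-\beta)}\int_1^\infty(vt)^mF^{(m)}(vt)\,\frac{(v-1)^{m-\beta-1}}{v^m}\,dv .
\end{equation}
The last factor is integrable because $0<\beta<m$, and dilations are isometries of $H$. So
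\eqref{P}--\eqref{average} and Minkowski's inequality give \eqref{size}, and also
$$\|\partial_xK(x,y)\|_H\le C\Big(\frac1x+\frac1{|x-y|}\Big)\frac{\omega(x,y)}{|x-y|}.$$
Integrating from $c$ to $x$, we bound the left side of \eqref{smooth} by
$$C\Big(\frac rc+\frac r{|y-c|}\Big)\frac{\omega(c,y)}{|y-c|}.$$
Both terms in the parenthesis are at most $1$, so we may raise each of them to the power $\delta$. Since
$\omega(c,y)\le\min\{1,c/|y-c|\}^\delta$, \eqref{smooth} follows.
\end{proof}

The majorant $\omega(x,y)/(t+|x-y|)$ is $O(1/\rho(y))$, locally uniformly in $(t,x)$. By
\eqref{P}--\eqref{average} we may thus take $\partial_t^\beta$ under the integral sign:
\begin{equation}\label{formula}
 G_\B f(t,x)=\int_0^\infty K(t;x,y)f(y)\,dy\qquad\text{whenever }\int_0^\infty\frac{\|f(y)\|}{\rho(y)}\,dy<\infty .
\end{equation}
This covers all the functions considered below. It also shows that $G_\B$ is closed in the following sense.
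\begin{itemize}
\item[(C)] If $p\in\{1,2\}$, $f_n\to f$ in $L^p(\B)$ and $G_\B f_n\to F$ in $L^p(\gamma(H,\B))$, then $F=G_\B f$.
\end{itemize}
Indeed, along a subsequence $G_\B f_n(\cdot,x)\to F(x)$ in $\gamma(H,\B)$ for a.e.\ $x$, while
$G_\B f_n(t,x)\to G_\B f(t,x)$ locally uniformly in $t$. It suffices to test both limits with $h\in C_c(0,\infty)$.

Lastly, \eqref{frac} gives $\partial_t^\beta e^{-t\xi}=e^{i\pi\beta}\xi^\beta e^{-t\xi}$, so that
\begin{equation}\label{Hankel}
 G_\C f(t,\cdot)=e^{i\pi\beta}h_\lambda\big((t\xi)^\beta e^{-t\xi}h_\lambda f\big),\qquad f\in L^2(\C).
\end{equation}

\subsection{}\label{subsec:2.2}
All integrals pairing a Hardy function with a BMO function will be taken between the spaces
$$W_+(X)=L^2((0,\infty),\rho\,dx,X),\qquad W_-(X)=L^2((0,\infty),\rho^{-1}dx,X).$$
Each of the spaces $W_+(X)\subset L^2(X)\subset W_-(X)$ is dense in the next one. If $X$ is reflexive, then
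$W_-(X^*)$ is the dual of $W_+(X)$.

\begin{Lem}\label{Lem:spaces}
We have $\BMOo(X)\subset W_-(X)$, and $W_+(X)$ is a dense subspace of $\Ho(X)$. If $X$ is reflexive, then
\begin{equation}\label{norming}
 \|g\|_{\Ho(X)}\sim\sup\Big\{\Big|\int_0^\infty\langle g,f\rangle\,dx\Big|:\|f\|_{\BMOo(X^*)}\le1\Big\},\qquad g\in W_+(X).
\end{equation}
\end{Lem}

\begin{proof}
Let $J_k=[2^k-1,2^{k+1}-1)$, $k\ge0$. By \eqref{JN} with $c=0$,
$\int_{J_k}\|f\|^2\rho^{-1}dx\le C2^{-k\lambda}\|f\|^2_{\BMOo(X)}$. The odd extension of $g\chi_{J_k}$ is a
multiple of an atom, whence
$$\|g\chi_{J_k}\|_{\Ho(X)}\le C2^{k/2}\|g\chi_{J_k}\|_{L^2(X)}\le C2^{-k\lambda/2}\|g\|_{W_+(X)}.$$
Summing over $k$ we get both inclusions, and we see that the pairing of $g_{\rm o}$ with $f_{\rm o}$ is
$2\int_0^\infty\langle g,f\rangle\,dx$. Taking the odd part is a bounded operation on $H^1(\R,X)$ and on
$BMO(\R,X^*)$. Applied to finite sums of atoms it gives the density, and applied to the duality between these
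two spaces it gives \eqref{norming}.
\end{proof}

\begin{Lem}\label{Lem:weights}
For either sign, $G_\B$ is bounded from $W_\pm(\B)$ to $W_\pm(\gamma(H,\B))$. Moreover, with
$c_\beta=e^{2\pi i\beta}4^{-\beta}\Gamma(2\beta)$,
\begin{equation}\label{polar}
 \int_0^\infty\langle G_\B f,G_{\B^*}g\rangle\,dx=c_\beta\int_0^\infty\langle f,g\rangle\,dx,
 \qquad f\in W_-(\B),\ g\in W_+(\B^*).
\end{equation}
\end{Lem}

\begin{proof}
Let $\sigma=\rho^{\pm1/2}$ and $f\in W_\pm(\B)$, so that $\sigma f\in L^2(\B)$. By \eqref{formula},
$$\sigma(x)G_\B f(\cdot,x)=G_\B(\sigma f)(\cdot,x)
 +\int_0^\infty\Big(\frac{\sigma(x)}{\sigma(y)}-1\Big)K(x,y)\otimes\sigma(y)f(y)\,dy .$$
Theorem~\ref{Th:A} controls the first term. Since $(1+x)/(1+y)$ lies between $1$ and $x/y$, \eqref{size} shows
that the kernel of the second term has $H$-norm at most $Ck(x,y)$, where
$$k(x,y)=\frac{\omega(x,y)}{|x-y|}\Big(\max\Big\{\frac xy,\frac yx\Big\}^{(1+\lambda)/2}-1\Big).$$
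This kernel is homogeneous of degree $-1$. The function $k(1,y)y^{-1/2}$ is bounded near $1$, is
$O(y^{\lambda/2-1})$ at $0$ and is $O(y^{-\lambda/2-1})$ at $\infty$, so it is integrable. Hence $k$ defines a
bounded operator on $L^2(0,\infty)$ \cite[Theorem 319]{HLP}. In view of \eqref{contr}, the first assertion follows.

For scalar $f,g\in L^2(\C)$, \eqref{polar} follows from \eqref{Hankel}, Plancherel's formula and
$\int_0^\infty s^{2\beta}e^{-2s}ds/s=4^{-\beta}\Gamma(2\beta)$. It therefore holds for
$f\in L^2(\C)\otimes\B$ and $g\in W_+(\C)\otimes\B^*$. These are dense subspaces, and both sides of
\eqref{polar} are continuous on $W_-(\B)\times W_+(\B^*)$.
\end{proof}

Let $S_\B:W_-(\gamma(H,\B))\to W_-(\B)$ be the adjoint of $G_{\B^*}:W_+(\B^*)\to W_+(\gamma(H,\B^*))$, that is,
\begin{equation}\label{adjoint}
 \int_0^\infty\langle S_\B F,g\rangle\,dx=\int_0^\infty\langle F,G_{\B^*}g\rangle\,dx,\qquad g\in W_+(\B^*).
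\end{equation}
Then \eqref{polar} says that
\begin{equation}\label{inverse}
 S_\B G_\B f=c_\beta f,\qquad f\in W_-(\B).
\end{equation}

\subsection{}\label{subsec:2.3}
We now show that $G_\B$ and $S_\B$ are bounded on $\BMOo$. The cancellation is supplied by the next lemma.

\begin{Lem}\label{Lem:T1}
The functions $\Phi_x(t)=\int_0^\infty K(t;x,y)\,dy$, $x>0$, belong to $H$, and
$$\|\Phi_x-\Phi_c\|_H\le C|\log(x/c)|,\qquad x,c>0 .$$
\end{Lem}

\begin{proof}
Put $\phi_\beta(t)=t^\beta\partial_t^\beta P_t^\lambda1(1)$. By \eqref{formula} and homogeneity,
$\Phi_x(t)=G_\C1(t,x)=\phi_\beta(t/x)$. Since $1\in W_-(\C)$, Lemma~\ref{Lem:weights} gives $\Phi_x\in H$ for
a.e.\ $x$, and so $\phi_\beta\in H$. This is true for every $\beta>0$. Differentiating \eqref{frac}, as
\eqref{P} and \eqref{Cauchy} allow, we get $\partial_t\partial_t^\beta=\partial_t^{\beta+1}$. Hence
$$t\phi_\beta'(t)=\beta\phi_\beta(t)+\phi_{\beta+1}(t)\in H.$$
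Finally, $\Phi_x(t)-\Phi_c(t)=-\int_c^x(t/s)\phi_\beta'(t/s)\,ds/s$, and Minkowski's inequality completes the proof.
\end{proof}

To treat the two operators at once, we let $T$, the spaces $X,Z$ and the product $H\times X\to Z$ be given by
either line of
$$\begin{array}{llll}
 T=G_\B,\quad&X=\B,\quad&Z=\gamma(H,\B),\quad&h\cdot b=h\otimes b,\\[2pt]
 T=S_\B,\quad&X=\gamma(H,\B),\quad&Z=\B,\quad&h\cdot b=b(h).
\end{array}$$
In both cases $\|h\cdot b\|_Z\le\|h\|_H\|b\|_X$, by \eqref{contr}.

\begin{Lem}\label{Lem:T}
The operator $T$ has the following properties.
\begin{itemize}
\item[$(i)$] It is bounded from $L^2(X)$ to $L^2(Z)$.
\item[$(ii)$] If $f\in W_-(X)$ vanishes on an open interval $J$, then $Tf(x)=\int_0^\infty K(x,y)\cdot f(y)\,dy$ for a.e.\ $x\in J$.
\item[$(iii)$] If $f$ is a constant $b\in X$, then $Tf(x)=\Phi_x\cdot b$ for a.e.\ $x$.
\end{itemize}
\end{Lem}

\begin{proof}
By \eqref{size}, the integral in $(ii)$ converges absolutely, locally uniformly for $x\in J$. For $G_\B$ the lemma thus
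restates Theorem~\ref{Th:A} and \eqref{formula}. For $S_\B$, $(i)$ follows from \eqref{adjoint} and
Theorem~\ref{Th:A} for $\B^*$. Taking $g=\varphi b^*$ in \eqref{adjoint}, with $\varphi\in C_c(0,\infty)$ and
$b^*\in\B^*$ arbitrary, we find
$$\int_0^\infty S_\B f(x)\,\varphi(x)\,dx=\int_0^\infty G_\C\varphi(\cdot,y)\cdot f(y)\,dy .$$
If $\varphi$ is supported in $J$ and $y\notin J$, then $G_\C\varphi(\cdot,y)=\int_JK(x,y)\varphi(x)\,dx$ by symmetry, and
Fubini's theorem gives $(ii)$. For any $\varphi\in C_c(0,\infty)$ we have $G_\C\varphi\in W_+(H)\subset L^1(H)$. By symmetry, the first bound
in \eqref{size} and Fubini's theorem,
$\int_0^\infty G_\C\varphi(t,y)\,dy=\int_0^\infty\Phi_x(t)\varphi(x)\,dx$ for each $t$. This gives $(iii)$.
\end{proof}

\begin{Prop}\label{Prop:BMO}
The operator $T$ is bounded from $\BMOo(X)$ to $\BMOo(Z)$.
\end{Prop}

\begin{proof}
Let $\|f\|_{\BMOo(X)}=1$. Given $r>0$, split $f=f\chi_{(0,2r)}+f\chi_{[2r,\infty)}$. Apply
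Lemma~\ref{Lem:T}$(i)$ to the first term, and Lemma~\ref{Lem:T}$(ii)$ and \eqref{size} to the second. By
\eqref{JN} with $c=0$ and $\eps=\lambda$,
\begin{equation}\label{large}
 \frac1r\int_0^r\|Tf\|\,dx\le C\Big(\frac1r\int_0^{2r}\|f\|^2dy\Big)^{1/2}
 +C\int_{2r}^\infty\frac{r^\lambda\|f\|}{y^{1+\lambda}}\,dy\le C .
\end{equation}

It remains to bound the mean oscillation of $Tf$ on $I=(c-r,c+r)\subset(0,\infty)$. If $r>c/2$, then
$I\subset(0,3r)$ and \eqref{large} suffices. If $r\le c/2$, write
$$f=(f-f_I)\chi_{2I}+(f-f_I)\chi_{(0,\infty)\setminus2I}+f_I=f_1+f_2+f_I,$$
and set $z_I=\int_0^\infty K(c,y)\cdot f_2(y)\,dy+\Phi_c\cdot f_I$. By Lemma~\ref{Lem:T}, \eqref{smooth} and
Lemma~\ref{Lem:T1}, for a.e.\ $x\in I$,
$$\|Tf(x)-z_I\|\le\|Tf_1(x)\|+C\int_{(0,\infty)\setminus2I}\frac{r^\delta\|f-f_I\|}{|y-c|^{1+\delta}}\,dy+C\frac rc\|f_I\| .$$
The mean of the first term over $I$ is bounded by Lemma~\ref{Lem:T}$(i)$ and \eqref{JN}. The second term is
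bounded by \eqref{JN}. The third is bounded because
$\|f_I\|\le\frac1{2r}\int_0^{2c}\|f\|\,dy\le c/r$.
\end{proof}

\subsection{}\label{subsec:2.4}
We can now read off the four inequalities. For $f\in\BMOo(\B)$, \eqref{inverse} and Proposition~\ref{Prop:BMO} give
$$|c_\beta|\,\|f\|_{\BMOo(\B)}=\|S_\B G_\B f\|_{\BMOo(\B)}\le C\|G_\B f\|_{\BMOo(\gamma(H,\B))}\le C\|f\|_{\BMOo(\B)}.$$
This is the theorem for $E=\BMOo$.

Next let $g\in W_+(\B)$. By Lemma~\ref{Lem:weights}, $G_\B g\in W_+(\gamma(H,\B))$, so \eqref{norming} applies both to
$g$ and to $G_\B g$. We use \eqref{adjoint}, \eqref{polar} and Proposition~\ref{Prop:BMO} with $\B^*$ in place of $\B$.
For $F$ in the unit ball of $\BMOo(\gamma(H,\B^*))$ and $f$ in the unit ball of $\BMOo(\B^*)$ they yield
\begin{align*}
 \Big|\int_0^\infty\langle G_\B g,F\rangle\,dx\Big|&=\Big|\int_0^\infty\langle g,S_{\B^*}F\rangle\,dx\Big|\le C\|g\|_{\Ho(\B)},\\
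 \Big|c_\beta\int_0^\infty\langle g,f\rangle\,dx\Big|&=\Big|\int_0^\infty\langle G_\B g,G_{\B^*}f\rangle\,dx\Big|\le C\|G_\B g\|_{\Ho(\gamma(H,\B))}.
\end{align*}
Taking suprema, we obtain the theorem for $E=\Ho$ on the dense subspace $W_+(\B)$. Thus $G_\B$ has a continuous
extension to $\Ho(\B)$ that satisfies both inequalities. Convergence in $\Ho$ implies convergence in $L^1$, so by
(C) this extension is $G_\B$ itself. Theorem~\ref{Th:1} is proved.\qed

\section{Proof of Theorem~\ref{Th:A}}\label{sec:ProofA}

This argument is known; it is indicated, for $\lambda\ge1$, in the introduction of \cite{BCR3}. Let
$\Sigma_\vartheta=\{z\neq0:|\arg z|<\vartheta\}$. We use two general theorems.
\begin{itemize}
\item[$(a)$] (Hieber and Pr\"uss \cite{HP}; see also \cite[Corollary 10.15]{KuWe}.) Let $\B$ be UMD, and let $-A$
generate the extension to $L^2(\B)$ of a strongly continuous semigroup of positive contractions on $L^2(0,\infty)$.
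Then $A$ has a bounded $H^\infty(\Sigma_\vartheta)$-calculus for every $\vartheta\in(\pi/2,\pi)$.
\item[$(b)$] (Kalton and Weis \cite[Section 7]{KW}; see also \cite[Section 10.4]{HNVW}.) Let $A$ be an injective
sectorial operator, with dense domain and range, on a space $X$ of finite cotype, and assume that $A$ has a bounded
$H^\infty(\Sigma_\vartheta)$-calculus. If $\psi$ is holomorphic on a larger sector and satisfies
$|\psi(z)|\le C\min\{|z|,|z|^{-1}\}^\eps$ there for some $\eps>0$, then
$\|t\mapsto\psi(tA)f\|_{\gamma(H,X)}\le C\|f\|_X$ for all $f\in X$.
\end{itemize}
The heat semigroup $f\mapsto h_\lambda(e^{-t\xi^2}h_\lambda f)$ is contractive on $L^2(0,\infty)$, and its kernel
$\frac{\sqrt{xy}}{2t}I_{\lambda-1/2}(\frac{xy}{2t})e^{-(x^2+y^2)/(4t)}$ is positive, so $(a)$ applies. Its extension to
$L^2(\B)$ tends strongly to $0$ as $t\to\infty$, so $A$ is injective and has dense range. The space $X=L^2(\B)$ is UMD,
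hence of finite cotype. We may therefore apply $(b)$ to $\psi(z)=z^{\beta/2}e^{-\sqrt z}$ on $\Sigma_{3\pi/4}$.

By \eqref{Hankel}, $G_\B f(t,\cdot)=e^{i\pi\beta}\psi(t^2A)f$ for $f\in L^2(\C)\otimes\B$. The substitution
$t\mapsto t^2$ changes $\gamma$-norms by a constant factor, and $\gamma(H,L^2(\B))=L^2(\gamma(H,\B))$ by Fubini's
theorem. This proves Theorem~\ref{Th:A} on the dense subspace $L^2(\C)\otimes\B$. Property (C), which like
\eqref{Hankel} was obtained without Theorem~\ref{Th:A}, extends it to $L^2(\B)$.\qed

\end{document}
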